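\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Mixing systems with a prescribed lattice of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite lattice, and more generally every continuous lattice with a countable basis, is the lattice of all factors of a mixing transformation. The transformation can be taken relatively weakly mixing over each of its factors. As a consequence, we determine which totally ordered sets occur as lattices of factors.
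\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a mathematical structure is to describe its quotients and the way they fit together. We take up this problem for a \emph{system} $(X,\mu,T)$, meaning an invertible measure preserving transformation of a standard probability space. A \emph{factor} is a $T$-invariant sub-$\sigma$-algebra, considered modulo null sets. Under inclusion the factors form a complete lattice, and the system is \emph{prime} when this lattice has two elements.

Chaika and Kra~\cite{CK} showed that a prime system can have a very large set of self-joinings. So one can sometimes determine all the factors of a system whose joinings are far from being classified by a group of symmetries. This leads to the general question of which lattices can be obtained. Our main result is that there is no restriction at all among finite lattices, nor in a much larger class.

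\begin{thm}\label{thm:main}
Let $L$ be a finite lattice, or more generally a continuous lattice with a countable basis, having at least two elements. There is a mixing system $(X,\mu,T)$ whose lattice of factors is isomorphic to $L$. Moreover, this system is relatively weakly mixing over each of its factors.
\end{thm}

Continuous lattices are recalled in Section~\ref{sec:lattices}. The theorem covers every algebraic lattice with countably many compact elements, such as the lattice of subgroups of a countable group or of ideals of a countable ring. It also covers $[0,1]$, and for chains it gives a complete answer.

\begin{cor}\label{cor:chains}
A totally ordered set is isomorphic to the lattice of factors of an ergodic system if and only if it is isomorphic to a nonempty compact subset of $\mathbb R$.
\end{cor}

The first half of the proof is a general way of passing from an action of an amenable group to a single transformation, while discarding some of the factors. Factors of group actions are defined as above, and the \emph{trivial} factor is $\{\emptyset,X\}$.

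\begin{thm}\label{thm:transfer}
Let a countable amenable group $\Gamma$ act ergodically, preserving the measure, on a standard probability space $(Z,\nu)$. Let $A_1,A_2,\ldots\subset Z$ be measurable. For a factor $\cF$ of the action, put
\[
\delta_n(\cF)=\|\one_{A_n}-\E(\one_{A_n}\mid\cF)\|_2^2,
\]
and call $\cF$ \emph{admissible} if $\sum_n\delta_n(\cF)<\infty$. Assume that every factor with $\delta_n(\cF)\to0$ is admissible.

Then there are a mixing system $(X,\mu,T)$ and an order isomorphism $\cF\mapsto\widehat\cF$ from the admissible factors of $Z$ onto the factors of $X$ other than the trivial one. If $Z$ is relatively weakly mixing over $\cF$, then $X$ is relatively weakly mixing over $\widehat\cF$.
\end{thm}

Taking every $A_n$ empty reproduces the whole lattice of factors of the action, with one new element added at the bottom. The purpose of the sets $A_n$ is to get rid of this extra element.

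\subsection{Context of the results}
The first prime systems came from Ornstein's mixing rank one construction~\cite{Orn}. Rudolph~\cite{Rud} introduced minimal self-joinings and used them to describe the factors of Cartesian powers. Veech~\cite{Veech} and del Junco and Rudolph~\cite{dJR} showed that the nontrivial factors of a simple system are the fixed $\sigma$-algebras of the compact subgroups of its centralizer.

This correspondence has been the main source of systems with unusual factors. Glasner and Weiss~\cite{GW} found a simple system with more than one prime factor, and del Junco~\cite{dJ} found one with none. The results closest to ours are those of Danilenko and del Junco~\cite{DdJ} and of Danilenko and Solomko~\cite{DS}. They built simple systems all of whose proper nontrivial factors are prime, with countably many such factors in the first case and uncountably many in the second. The second example is mixing.

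The method ties the lattice of factors to subgroup lattices, and this is a serious constraint. Whether every finite lattice is an interval in the subgroup lattice of a finite group is equivalent to the finite lattice representation problem~\cite{PP}, for which a negative solution has been announced~\cite{OAI}. For infinite algebraic structures there are general positive results, due to Gr\"atzer and Schmidt~\cite{GS} for congruence lattices and to Repnitski\u\i\ and T\r{u}ma~\cite{RT} for intervals in locally finite groups. Theorem~\ref{thm:main} is an ergodic counterpart of these, although we use none of them. By relative weak mixing, no proper factor in our examples comes from a compact group of automorphisms.

Prime systems outside the theory of simple systems include the Poisson suspensions of Parreau and Roy~\cite{PR} and the example of Chaika and Kra. The latter is rigid and of rank one, has a non-product ergodic self-joining that is not a distal extension, and has a Poulsen simplex of self-joinings. Mixing prime systems with such a non-distal joining follow quickly from our construction (Corollary~\ref{cor:prime}). We make no claim about rank one or the Poulsen property.

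Several of our tools are classical. The spacers in Section~\ref{sec:construction} follow Ornstein~\cite{Orn}. Recognizing the product joining by an extra invariance, detected along long pieces of orbits, is the method of~\cite{Rud,dJRS}. Importing a group action through a cocycle is the idea behind Rokhlin extensions, whose joinings and factors were studied by Lema\'nczyk and Parreau~\cite{LP}. Such an extension always has its base as a factor, and this is what we must avoid. Section~\ref{sec:coding} uses chains with complete connections~\cite{DF}, a variant of von Neumann's independent numbers~\cite{vN}, exchangeability on a tree (compare~\cite{AP}), and a version of the no-signalling condition from quantum theory~\cite{PoRo}. The use of conditional probabilities as invariants of a one-sided process appears in~\cite{PW}.

\subsection{An outline of the paper and a question}
Section~\ref{sec:defs} fixes notation. In Section~\ref{sec:construction} we build the system of Theorem~\ref{thm:transfer} and prove that it is mixing. In Section~\ref{sec:joinings} we study its self-joinings and prove that theorem. Section~\ref{sec:coding} encodes a lattice in a process indexed by a tree, on which an amenable group acts. In Section~\ref{sec:factor} we classify the factors of this action and deduce Theorem~\ref{thm:main}.

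We do not characterize all lattices of factors. The countable basis cannot be dropped from Theorem~\ref{thm:main}, by Corollary~\ref{cor:chains} applied to $\omega_1+1$. It is also not necessary, by~\cite{DS}. The natural next step is the following.

\begin{question}
Is the lattice of factors of every ergodic action of a countable group isomorphic to the lattice of factors of a single transformation?
\end{question}

\section{Definitions and notation}\label{sec:defs}

\subsection{Systems and joinings}
The following facts hold for an action of any countable group; see~\cite{Glasner}. A \emph{self-joining} of $(X,\mu)$ is a measure $\lambda$ on $X\times X$ that is invariant under the diagonal action and has both marginals equal to $\mu$. We write $\lambda_x$ for the conditional law of the second coordinate given the first. Self-joinings are composed by the rule
\[
(\lambda\circ\lambda')_x=\int\lambda'_{x'}\,d\lambda_x(x').
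\]
Composing the product measure with any self-joining, on either side, gives the product measure.

A factor $\cF$ defines the \emph{relatively independent joining} $J_\cF$, for which $(J_\cF)_x$ is the conditional measure of $\mu$ given $\cF$. The map $\cF\mapsto J_\cF$ is a bijection from factors onto idempotent self-joinings, because the idempotent Markov operators are exactly the conditional expectations. We have $\cF\subset\cF'$ if and only if $J_\cF\circ J_{\cF'}=J_\cF$. For an indicator function $\varphi$,
\begin{equation}\label{eq:variance}
J_\cF\{\varphi(x)\ne\varphi(x')\}=2\|\varphi-\E(\varphi\mid\cF)\|_2^2.
\end{equation}
An ergodic action is \emph{relatively weakly mixing} over $\cF$ if $J_\cF$ is ergodic.

The \emph{median} of a probability measure on $\Z$ is the least $k$ such that $(-\infty,k]$ has mass at least $1/2$. It commutes with translations. We write $\N=\{1,2,\ldots\}$.

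\subsection{Continuous lattices}\label{sec:lattices}
In a complete lattice, write $a\ll b$ if every directed set with supremum at least $b$ has an element that is at least $a$. The lattice is \emph{continuous with a countable basis} if there is a countable set $B$ such that $a=\sup\{u\in B\colon u\ll a\}$ for every $a$. We may take $B$ closed under finite joins. Then $a\ll b$ implies $a\ll c\ll b$ for some $c\in B$. This is the interpolation property~\cite[Section~I-1]{Gierz}.

We only use the following standard description. For a finite lattice, it amounts to sending $a$ to the indicator of $\{u\ne0\colon u\le a\}$.

\begin{lem}\label{lem:cube}
A continuous lattice with a countable basis and at least two elements is order isomorphic to a closed subset of $[0,1]^{\N}$ that contains the constant vectors $0$ and $1$ and is stable under coordinatewise infima.
\end{lem}

\begin{proof}
Let $u\ll v$ be elements of $B$ with $u\ne0$. By interpolation, choose $c_t$ for dyadic $t\in[0,1]$ with $c_0=u$, $c_1=v$, and $c_s\ll c_t$ for $s<t$. Put $\psi_{u,v}(a)=\sup(\{0\}\cup\{t\colon c_t\le a\})$. This function sends $0$ to $0$ and $1$ to $1$, and it preserves infima. It preserves directed suprema because $c_s\ll c_t$ for $s<t$.

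If $a\not\le b$, there are $u,v\in B$ with $u\ll v\ll a$ and $u\not\le b$. Then $\psi_{u,v}(a)=1$ and $\psi_{u,v}(b)=0$. So these countably many functions, repeated if necessary, give an order embedding into $[0,1]^\N$. The image is closed, since the limit of a sequence of vectors $a^{(n)}$ equals $\sup_n\inf_{m\ge n}a^{(m)}$.
\end{proof}

\section{Construction of the system}\label{sec:construction}

In this section and the next, $\Gamma$, $(Z,\nu)$ and $(A_n)$ are as in Theorem~\ref{thm:transfer}. We take the action and the sets to be Borel, and write $\varphi_n=\one_{A_n}$.

\subsection{Definition of the transformation $T$}
Let $K_1\subset K_2\subset\cdots$ be finite sets that contain the identity and exhaust $\Gamma$. By amenability, choose nonempty finite sets $\Phi_n\subset\Gamma$ inductively so that
\begin{equation}\label{eq:folner}
|\gamma\Phi_n\,\triangle\,\Phi_n|\le2^{-n}|\Phi_n|\qquad\text{for all }\gamma\in K_n\Phi_1\cdots\Phi_{n-1}.
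\end{equation}
The elements of $\Sigma_n=\Phi_n\times\{0,\ldots,2^n-1\}\times\{0,1\}$ are called \emph{tags}.

\begin{lem}\label{lem:tags}
There are $r_n\ge4$ and an assignment of a tag $(\gamma_n(i),s_n(i),e_n(i))$ to each $i\in I_n=\{0,\ldots,r_n-1\}$ such that:
\begin{enumerate}
\item[(a)] all tags occur equally often;
\item[(b)] for $0<|d|<r_n$ and any tags $\alpha,\beta$, the number of $i$ such that $i$ has tag $\alpha$ and $i+d$ has tag $\beta$ differs from $(r_n-|d|)/|\Sigma_n|^2$ by at most $2^{-n}r_n/|\Sigma_n|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be a large multiple of $|\Sigma_n|$ and choose $r$ tags independently and uniformly. Each of the $O(r)$ counts in (a) and (b) has the desired mean, and changes by at most $2$ when one tag changes. By the Azuma--Hoeffding inequality, with positive probability all of them are within $r^{2/3}$ of their means. Changing $O(r^{2/3})$ tags then gives (a) exactly, and (b) holds if $r$ is large.
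\end{proof}

Put $h_1=1$, $\ell_n=h_n+2^n$ and $h_{n+1}=r_n\ell_n$. Thus $h_N\ge4^{N-n}h_n$ for $N\ge n$. The $n$th tower is
\[
X_n=Z\times\{0,\ldots,h_n-1\}\times\prod_{m\ge n}I_m .
\]
It carries the product of $\nu$, counting measure and the uniform probability measures, divided by $r_1\cdots r_{n-1}$. We write its points as $(z_n,p_n,i_n,i_{n+1},\ldots)$, and call the $i_m$ \emph{digits}. Set
\[
w_n(i,z)=i\ell_n+s_n(i)+e_n(i)\varphi_n(z),
\]
and embed $X_n$ in $X_{n+1}$ by keeping the digits after $i_n$ and putting
\begin{equation}\label{eq:embed}
z_{n+1}=\gamma_n(i_n)^{-1}z_n,\qquad p_{n+1}=p_n+w_n(i_n,z_{n+1}).
\end{equation}
Then $p_{n+1}$ lies in the \emph{slot} $[i_n\ell_n,(i_n+1)\ell_n)$, so the embedding is injective and preserves measure. The ratio of the masses of $X_{n+1}$ and $X_n$ is $1+2^n/h_n$. Hence $X=\bigcup_nX_n$ has finite mass, and we let $\mu$ be the normalized measure.

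Define $T$ by increasing $p_n$ by one, for any $n$ with $p_n<h_n-1$. By~\eqref{eq:embed} this does not depend on $n$, and $T$ is invertible and preserves $\mu$. By the Borel--Cantelli lemma, after removing an invariant null set we may assume that every $x$ satisfies
\begin{equation}\label{eq:interior}
h_n/n^2\le p_n(x)<h_n-h_n/n^2\qquad\text{for all large }n.
\end{equation}
We have $p_n(T^tx)=p_n(x)+t$ for large $n$, so $T$ has no periodic points. Two points lie in the same orbit exactly when their coordinates $z_n$ and $i_n$ agree for all large $n$. In particular, every orbit meets $X_1$.

\subsection{An overview of the three parts of a tag}
Each part has a separate task.
\begin{enumerate}
\item The shifts $s_n(i)$ make $T$ mixing. They also force two points that are joined in a non-product way to have the same digits from some stage on.
\item The group elements $\gamma_n(i)$ force the $Z$-coordinates of two such points to be distributed according to a self-joining of the $\Gamma$-action.
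\item The term $e_n(i)\varphi_n(z)$ makes the positions of the smaller towers depend on the $Z$-coordinate. Two points stay in step only if they usually agree about the sets $A_n$. This removes the factors that are not admissible.
\end{enumerate}

\subsection{Ergodicity of $T$}
Let $\Omega=\prod_{n\ge1}I_n$, with the uniform product measure $\PP$, so that $X_1=\Omega\times Z$. Let $Y$ be a standard Borel space with a Borel action of $\Gamma$. We will use $Y=Z$ and $Y=Z\times Z$. For $\omega=(i_n)\in\Omega$ and $y\in Y$, put
\[
\bar\gamma_n(\omega)=\gamma_1(i_1)\cdots\gamma_{n-1}(i_{n-1}),\qquad y_n=\bar\gamma_n(\omega)^{-1}y .
\]
An \emph{$n$-rearrangement} is a bijection of $\Omega\times Y$ that applies a fixed permutation of $I_1\times\cdots\times I_{n-1}$ to the first $n-1$ digits, and keeps $y_n$ and the other digits. For $Y=Z$, the orbits of the rearrangements are the intersections of the $T$-orbits with $X_1$.

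\begin{lem}\label{lem:invariant}
The probability measures on $\Omega\times Y$ that are invariant under all rearrangements are exactly the measures $\PP\times J$ with $J$ invariant under $\Gamma$. If $J$ is ergodic, then $\PP\times J$ is ergodic for the rearrangements. In particular, $T$ is ergodic.
\end{lem}

\begin{proof}
Invariance of a measure $\rho$ means that, for each $n$, the first $n-1$ digits are uniform and independent of $(y_n,i_n,i_{n+1},\ldots)$. This holds for $\PP\times J$ when $J$ is $\Gamma$-invariant.

Conversely, let $\rho$ be invariant. Let $u$ be a function of finitely many digits and $f$ a Borel function on $Y$, both bounded by $1$, and let $\gamma\in\Gamma$. We have $y=\bar\gamma_n(\omega)\gamma_n(i_n)y_{n+1}$. The element $\gamma_n(i_n)$ is uniform in $\Phi_n$ and independent of $(i_1,\ldots,i_{n-1},y_{n+1})$. So for large $n$, \eqref{eq:folner} gives
\[
\int u(\omega)f(\gamma y)\,d\rho
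=\int u\,d\PP\cdot\int\frac1{|\Phi_n|}\sum_{\gamma'\in\Phi_n}f(\gamma'y_{n+1})\,d\rho+O(2^{-n}).
\]
The last integral depends on neither $u$ nor $\gamma$. Taking $u=1$ and $\gamma$ the identity shows that it tends to $\int f(y)\,d\rho$. Hence $\rho=\PP\times J$ with $J$ invariant.

Finally, conditioning $\PP\times J$ on an invariant set of positive measure gives a measure $\PP\times J'$, where $J'$ is invariant and absolutely continuous with respect to $J$. If $J$ is ergodic then $J'=J$, and the set has full measure.
\end{proof}

\subsection{Mixing of the transformation $T$}
A function $f\colon X\to[-1,1]$ has \emph{level $n$} if it vanishes outside $X_n$ and equals a Borel function $f_n(z_n,p_n)$ on $X_n$. We set $f_n(z,p)=0$ for $p\notin[0,h_n)$. Such a function also has level $n+1$, with
\begin{equation}\label{eq:level}
f_{n+1}(z,p)=\sum_{i\in I_n}f_n\bigl(\gamma_n(i)z,\,p-w_n(i,z)\bigr).
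\end{equation}
The functions of finite level span a dense subspace of $L^2(\mu)$. For $f$ and $g$ of level $n$, define
\[
C_n(z,z',D)=\sum_{p\in\Z}f_n(z,p)\,g_n(z',p+D)
\]
and $\nabla C_n(z,z',D)=C_n(z,z',D+1)-C_n(z,z',D)$. Then $|C_n|\le h_n$, and $C_n$ vanishes for $|D|\ge h_n$.

\begin{lem}\label{lem:flat}
If $f$ and $g$ have level $n$, $N\ge n$, and $|D|\ge h_n+2^N$, then
\[
|\nabla C_N(z,z',D)|\le24\cdot2^{-n}h_N\qquad\text{for all }z,z'\in Z.
\]
\end{lem}

\begin{proof}
For $m\ge n$, equation~\eqref{eq:level} gives
\[
\nabla C_{m+1}(z,z',D)=\sum_{i,i'\in I_m}\nabla C_m\bigl(\gamma_m(i)z,\ \gamma_m(i')z',\ D+w_m(i,z)-w_m(i',z')\bigr).
\]
Group the terms according to $d=i'-i$. A group vanishes unless $|D-d\ell_m|\le\ell_m$, so at most three values of $d$ matter.

Fix $d\ne0$. The term indexed by $i$ is a function $H(\alpha,\beta)$ of the tags of $i$ and $i+d$, and $|H|\le2h_m$. The sum of $H$ over the $2^m$ values of the middle entry of $\alpha$ telescopes. So the mean of $H$ over $\Sigma_m^2$ has absolute value at most $2^{1-m}h_m$. By Lemma~\ref{lem:tags}(b), this group contributes at most $4\cdot2^{-m}r_mh_m\le4\cdot2^{-m}h_{m+1}$.

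Let $M_m(t)$ be the supremum of $|\nabla C_m(z,z',D)|/h_m$ over all $z,z'$ and $|D|\ge t$. The group $d=0$ has $r_m$ terms, each with last argument within $2^m$ of $D$. Therefore
\[
M_{m+1}(t)\le12\cdot2^{-m}+M_m(t-2^m).
\]
Iterate from $m=N-1$ down to $m=n$, and use that $M_n(t)=0$ for $t\ge h_n+1$.
\end{proof}

\begin{prop}
The system $(X,\mu,T)$ is mixing.
\end{prop}

\begin{proof}
Let $f$ and $g$ have finite level. For large $D$, choose $N$ with $2^{N+1}\le D<2^{N+2}$, and let $n$ be the largest integer with $h_n\le D/2$. Then $h_N\ge D^2/64$, so $n\le N$. Also $n\to\infty$ as $D\to\infty$. Ignoring the top $D$ levels of $X_N$, we obtain
\[
\int f\cdot g\circ T^D\,d\mu=\frac{\mu(X_N)}{h_N}\int C_N(z,z,D)\,d\nu(z)+O(D/h_N),
\]
and likewise for $D+1$. By Lemma~\ref{lem:flat}, $\int f\cdot(g\circ T-g)\circ T^D\,d\mu\to0$. Since $T$ is ergodic, the functions $g\circ T-g$ span a dense subspace of the functions of mean zero.
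\end{proof}

\section{Joinings}\label{sec:joinings}

We first show that a self-joining of $T$ with no product component lives on pairs whose digits eventually agree. We then relate such joinings to self-joinings of $Z$, in a way that respects composition. Theorem~\ref{thm:transfer} follows by comparing idempotents.

\subsection{A dichotomy}
Define Borel equivalence relations on $X$ by
\begin{align*}
\cR&=\{(x,x')\colon i_n(x)=i_n(x')\text{ for all large }n\},\\
\cR_0&=\{(x,x')\in\cR\colon p_n(x)=p_n(x')\text{ for all large }n\}.
\end{align*}
Both are invariant under $T\times T$, and $(\mu\times\mu)(\cR)=0$.

\begin{prop}\label{prop:dichotomy}
An ergodic self-joining $\lambda$ of $T$ either equals $\mu\times\mu$ or is carried by $\cR$.
\end{prop}

\begin{proof}
Write $D_N=p_N(x')-p_N(x)$. Suppose first that, on a set of positive $\lambda$-measure,
\begin{equation}\label{eq:far}
|D_N|\ge h_{\lfloor N/2\rfloor}+2^N\qquad\text{for infinitely many }N.
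\end{equation}
Let $f$ and $g$ have finite level. Choose a pair $(x,x')$ that satisfies~\eqref{eq:far} and for which the ergodic theorem holds, in both time directions, for $f\otimes(g\circ T-g)$. The times $t$ for which $p_N(x)+t$ and $p_N(x')+t$ both lie in $[0,h_N)$ form an interval containing $0$. By~\eqref{eq:interior}, its length is at least $h_N/N^2$ for large $N$. Summing over this interval,
\[
\sum_tf(T^tx)\bigl(g(T^{t+1}x')-g(T^tx')\bigr)=\nabla C_N\bigl(z_N(x),z_N(x'),D_N\bigr)+O(1).
\]
By Lemma~\ref{lem:flat}, the corresponding averages are $O(N^22^{-N/2})$ along the values of $N$ in~\eqref{eq:far}. So $\int f\otimes(g\circ T-g)\,d\lambda=0$. Thus $\lambda$ is invariant under $\mathrm{Id}\times T$, and ergodicity of $T$ gives $\lambda=\mu\times\mu$.

Otherwise, for almost every pair and all large $N$,
\[
|D_{N+1}|<h_{\lfloor(N+1)/2\rfloor}+2^{N+1}<h_N/N^2 .
\]
By~\eqref{eq:interior}, $p_{N+1}(x)$ is at distance at least $h_N/N^2$ from the ends of its slot. So $p_{N+1}(x')$ lies in the same slot, and $i_N(x')=i_N(x)$.
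\end{proof}

\subsection{Joinings of $T$ and joinings of $\Gamma$}
Let $(x,x')\in\cR$ with $x=(\omega,z)\in X_1$. The orbit of $x'$ contains exactly one point of $X_1$ with digits $\omega$. So $x'=T^k(\omega,z')$ for unique $z'\in Z$ and $k\in\Z$. We use $(\omega,z,z',k)$ as coordinates on $\cR\cap(X_1\times X)$. With $z_n=\bar\gamma_n(\omega)^{-1}z$ and $z_n'=\bar\gamma_n(\omega)^{-1}z'$, put
\begin{equation}\label{eq:offset}
\Delta_m=\varphi_m(z'_{m+1})-\varphi_m(z_{m+1}),\qquad D_n=k+\sum_{m<n}e_m(i_m)\Delta_m .
\end{equation}
By~\eqref{eq:embed}, $D_n=k+p_n(\omega,z')-p_n(\omega,z)$. This equals $p_n(x')-p_n(x)$ for large $n$.

An $n$-rearrangement of $(\omega,z,z')$ moves $(\omega,z)$ and $(\omega,z')$ along their orbits, say by $t$ and $t'$. Replacing $k$ by $k+t-t'$ is the same as keeping $D_n$ fixed, and it moves $(x,x')$ by $(T\times T)^t$. We call the resulting bijection a \emph{lifted rearrangement}. It preserves the restriction to $\cR\cap(X_1\times X)$ of every $T\times T$-invariant measure.

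For a self-joining $\lambda$ carried by $\cR$, let $\rho_\lambda$ be its normalized restriction to $X_1\times X$. Let $J(\lambda)$ be the law of $(z,z')$ under $\rho_\lambda$.

\begin{lem}\label{lem:project}
Let $\lambda$ and $\lambda'$ be self-joinings of $T$ carried by $\cR$.
\begin{enumerate}
\item[(i)] $J(\lambda)$ is a self-joining of the $\Gamma$-action, and $(\omega,z,z')$ has law $\PP\times J(\lambda)$ under $\rho_\lambda$.
\item[(ii)] $\lambda\circ\lambda'$ is carried by $\cR$, and $J(\lambda\circ\lambda')=J(\lambda)\circ J(\lambda')$.
\item[(iii)] $J(\lambda)\{\varphi_n(z)\ne\varphi_n(z')\}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The law of $(\omega,z,z')$ is invariant under rearrangements, so Lemma~\ref{lem:invariant} applies. The first marginal of $J(\lambda)$ is $\nu$. The point $(\omega,z')$ lies in the orbit of $x'$, so its law is absolutely continuous with respect to $\mu$. Hence the second marginal of $J(\lambda)$ is invariant and absolutely continuous with respect to $\nu$. By ergodicity it equals $\nu$.

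(ii) The first claim holds because $\cR$ is transitive. For fixed $\omega$, write $z'=\pi_\omega(x')$. The map $\pi_\omega$ is constant on orbits. By (i), it sends $\lambda_{(\omega,z)}$ to $J(\lambda)_z$ for almost every $(\omega,z)$, and similarly for $\lambda'$. Since $\lambda'_{Tx'}=T_*\lambda'_{x'}$, it sends $\lambda'_{x'}$ to $J(\lambda')_{\pi_\omega(x')}$ for $\rho_\lambda$-almost every $(x,x')$. Integrating in $x'$ against $\lambda_x$ gives the formula.

(iii) By Lemma~\ref{lem:tags}(a), there is an involution $\iota_n$ of $I_n$ that preserves $\gamma_n$ and reverses $e_n$. Applying it to the $n$th digit is an $(n+1)$-rearrangement that does not change $z$ or $z'$. By~\eqref{eq:offset}, its lift changes $k$ by $\pm\Delta_n$. Let $M(\omega,z,z')$ be the median of the conditional law of $k$ under $\rho_\lambda$. Then almost surely
\[
|M(\iota_n\omega,z,z')-M(\omega,z,z')|=|\Delta_n|.
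\]
The function $M$ can be approximated in measure by functions of $z$, $z'$ and finitely many digits, and $\iota_n$ preserves $\PP$. So the left side tends to $0$ in measure. Finally, $(z_{n+1},z'_{n+1})$ has law $J(\lambda)$ by (i).
\end{proof}

\begin{lem}\label{lem:lift}
Let $J$ be a self-joining of the $\Gamma$-action with $\sum_nJ\{\varphi_n(z)\ne\varphi_n(z')\}<\infty$. There is exactly one self-joining $\widehat J$ of $T$ that is carried by $\cR_0$ and satisfies $J(\widehat J)=J$. If $J$ is ergodic, so is $\widehat J$.
\end{lem}

\begin{proof}
By the Borel--Cantelli lemma, $\PP\times J$-almost surely only finitely many $\Delta_m$ are nonzero. Then, by~\eqref{eq:offset}, the point $(\omega,z,z',k)$ lies in $\cR_0$ exactly when
\[
k=-\sum_me_m(i_m)\Delta_m .
\]
So $\rho_{\widehat J}$ must be the image $\rho$ of $\PP\times J$ on this graph. Since $X_1\times X$ meets every orbit of $T\times T$, this proves uniqueness.

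On the graph, two points lie in the same $T\times T$-orbit exactly when they differ by a lifted rearrangement. Hence $\rho$ is invariant under the first return map of $T\times T$ to $X_1\times X$. By Lemma~\ref{lem:invariant}, it is ergodic if $J$ is. Let $\widehat J$ be the invariant measure given by the Kakutani tower over $\mu(X_1)\rho$. The return time depends only on the first coordinate, so the first marginal is $\mu$. The second marginal is an invariant probability measure that is absolutely continuous with respect to $\mu$, and so it is also $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}
Let $\cF$ be admissible. By~\eqref{eq:variance}, Lemma~\ref{lem:lift} applies to $J_\cF$. If $\cF'$ is also admissible, then $\widehat{J_\cF}\circ\widehat{J_{\cF'}}$ is carried by $\cR_0$. By Lemma~\ref{lem:project}(ii) and uniqueness,
\[
\widehat{J_\cF}\circ\widehat{J_{\cF'}}=\widehat{J_\cF}
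\iff J_\cF\circ J_{\cF'}=J_\cF\iff\cF\subset\cF'.
\]
In particular $\widehat{J_\cF}$ is idempotent, so it is the relatively independent joining over a factor $\widehat\cF$ of $X$. This factor is not trivial, since $(\mu\times\mu)(\cR)=0$. The display shows that $\cF\mapsto\widehat\cF$ is an order embedding. The claim about relative weak mixing is the last part of Lemma~\ref{lem:lift}.

It remains to prove surjectivity. Let $\cG$ be a factor of $X$ other than the trivial one, and put $\lambda=J_\cG$. By Proposition~\ref{prop:dichotomy}, we can write $\lambda=(1-\alpha)\mu\times\mu+\alpha\lambda'$, where $\lambda'$ is a self-joining carried by $\cR$. Evaluating $\lambda\circ\lambda=\lambda$ on $\cR$ gives $\alpha^2=\alpha$. As $\cG$ is not trivial, $\alpha=1$.

By Lemma~\ref{lem:project}(ii), $J(\lambda)$ is idempotent. So $J(\lambda)=J_\cF$ for a factor $\cF$ of $Z$. By Lemma~\ref{lem:project}(iii) and~\eqref{eq:variance}, we have $\delta_n(\cF)\to0$. By hypothesis, $\cF$ is admissible.

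The Borel--Cantelli lemma and~\eqref{eq:offset} now show that $p_n(x')-p_n(x)$ is eventually constant for $\lambda$-almost every pair. Call the constant $D(x,x')$. Where defined, it satisfies
\[
D(Tx,Tx')=D(x,x'),\qquad D(x,x'')=D(x,x')+D(x',x'').
\]
Let $u(x)$ be the median of $D(x,\cdot)$ under $\lambda_x$. This function is $T$-invariant, hence constant. For $\lambda$-almost every pair we have $\lambda_x=\lambda_{x'}$, and so $u(x)=D(x,x')+u(x')$. Thus $D=0$ almost surely, which says that $\lambda$ is carried by $\cR_0$. By uniqueness $\lambda=\widehat{J_\cF}$, that is, $\cG=\widehat\cF$. \qed

\section{Coding a lattice}\label{sec:coding}

From now on, $L\subset[0,1]^\N$ is as in Lemma~\ref{lem:cube}. We construct an action to which Theorem~\ref{thm:transfer} can be applied.

\subsection{The mechanism}
Each vertex of a tree carries finitely many bits, and each $b\in L$ sees some of them. The children of a vertex are exchangeable. As a result, a factor that contains an event concerning one child also contains the conditional probability of that event. We choose these probabilities so that this single real number spells out the bits of the ancestors that the lattice entitles an observer of the event to know, and no others. For this we need many independent numbers.

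\begin{lem}\label{lem:theta}
There is a map $\theta\colon\{0,1\}^\N\to(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\xi$ and $\xi'$ agree in their first $l$ entries, then $|\theta(\xi)-\theta(\xi')|\le2^{-l}$.
\item[(ii)] If $\xi^1,\ldots,\xi^r$ are distinct, then $1,\theta(\xi^1),\ldots,\theta(\xi^r)$ are linearly independent over $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_l(\xi)$ be the integer with binary expansion $1\xi_1\cdots\xi_l$, and put $\theta(\xi)=\sum_{l\ge1}2^{-N_l(\xi)!}$. Part (i) follows from $N_l\ge2^l$.

For distinct $\xi$, the sets $\{N_l(\xi)\colon l\ge1\}$ have finite intersection. So a nontrivial integer combination of the $\theta(\xi^i)$ has the form $\sum_nd_n2^{-n!}$, where the integers $d_n$ are bounded and infinitely many are nonzero. Suppose that it is rational with denominator $q$. Then $q2^{n!}\sum_{m>n}d_m2^{-m!}$ is an integer that tends to $0$. So all late tails vanish, and $d_n=0$ for large $n$, a contradiction.
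\end{proof}

\subsection{Definition of the process}
A \emph{type} is a pair $(i,t)\in\N\times(0,1)$. A vector $b\in[0,1]^\N$ \emph{sees} this type if $t<b_i$. A random type is chosen by taking $i$ with probability $2^{-i}$ and, independently, $t$ uniformly.

Let $\kappa=(\kappa_j)_{j\in\Z}$ be independent \emph{labels} $\kappa_j=(m_j;v_{j,1},\ldots,v_{j,m_j})$. Here $m_j=m$ with probability $2^{-m}$ for $m\in\N$, and the $v_{j,k}$ are independent random types. Write $\sigma$ for the shift, $(\sigma\kappa)_j=\kappa_{j+1}$. For a nonempty set $R\subset\{1,\ldots,m_j\}$, let $a_j(R)$ be the least $a\in L$ such that $a_i\ge t$ whenever $(i,t)=v_{j,k}$ with $k\in R$. It exists because $L$ contains $1$ and is stable under infima. It is a Borel function of $\kappa_j$ because $L$ is compact. By definition,
\begin{equation}\label{eq:closure}
\text{if }b\in L\text{ sees }v_{j,k}\text{ for every }k\in R,\text{ then }a_j(R)\le b.
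\end{equation}

A \emph{vertex of generation $j\in\Z$} is a sequence $u=(u_l)_{l\le j}$ of nonnegative integers, of which only finitely many are nonzero. Its parent is obtained by deleting $u_j$. This defines a connected tree in which every vertex has infinitely many children and infinitely many ancestors. Let $o_j$ be the zero vertex of generation $j$, and let $S_j=\{o_l\colon l\le j\}$. A \emph{stem} is a nonempty finite set of vertices together with all their ancestors. For all sufficiently negative $j$, a given stem consists of $S_j$ and finitely many descendants of $o_j$.

Let $Z$ be the standard Borel space of pairs $(\kappa,(y_u))$, where $y_u\in\{\pm1\}^{m_j}$ for $u$ of generation $j$. The $k$th bit of $y_u$ has type $v_{j,k}$. The \emph{history} $h(u)$ lists the bits of the proper ancestors of $u$, generation by generation, starting with the parent.

Fix a Borel injection $\beta$ from the set of pairs $(R,\kappa)$, with $R\subset\N$ finite, into $\{0,1\}^\N$. For a history $h$ in generation $j$ and a nonempty $R\subset\{1,\ldots,m_j\}$, define the \emph{code} $\xi_j(R,h)\in\{0,1\}^\N$ as follows.
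\begin{itemize}
\item Its odd entries are $\beta(R,\sigma^j\kappa)$.
\item Its even entries follow the list $h$. A bit is recorded as $1$ if it equals $+1$ and its type is seen by $a_j(R)$, and as $0$ otherwise.
\end{itemize}
So the code determines $R$, $\sigma^j\kappa$, and all bits of $h$ seen by $a_j(R)$.

Let $q_m$ be the following law on $\{\pm1\}^m$. With probability $2^{-m}$ choose a uniform vector, and otherwise choose one of the two constant vectors with equal probabilities. Its values are rational and at least $4^{-m}$. Writing $m=m_j$ and $y^R=\prod_{k\in R}y_k$, define
\begin{equation}\label{eq:kernel}
P_j(y\mid h)=q_m(y)+2^{-10m}\sum_{\emptyset\ne R\subset\{1,\ldots,m\}}\theta\bigl(\xi_j(R,h)\bigr)\,y^R .
\end{equation}
The second term sums to zero over $y$ and is bounded by $2^{-9m}$. So $P_j(\cdot\mid h)$ is a probability vector with entries at least $2^{-3m}$.

\subsection{Loss of memory}
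Fix $b\in L$, and call a bit \emph{visible} if $b$ sees its type and \emph{hidden} otherwise. Write $y=(y^+,y^-)$ and $h=(h^+,h^-)$ for the visible and hidden parts.

Summing~\eqref{eq:kernel} over $y^-$ removes every term in which $R$ contains a hidden bit. For the remaining terms, \eqref{eq:closure} shows that the code does not depend on $h^-$. So the marginal law of $y^+$ does not depend on $h^-$, and we can factor
\begin{equation}\label{eq:nosignal}
P_j(y\mid h)=P_j^+(y^+\mid h^+)\,Q_j(y^-\mid y^+,h),
\end{equation}
where $P_j^+$ and $Q_j$ are probability kernels. For $b=0$, all bits are hidden and $Q_j=P_j$.

\begin{lem}\label{lem:couple}
Fix $\kappa$, $b\in L$, $j_0\in\Z$, and all the visible bits. Starting from a choice of hidden bits on $S_{j_0}$, generate the hidden bits at the descendants of $o_{j_0}$, one vertex at a time, using the kernels $Q_j$. The processes obtained from two starting choices can be coupled so that they differ at any given descendant of generation $j$ with probability at most $2^{j_0-j}$.
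\end{lem}

\begin{proof}
If two histories agree in the latest $l$ generations, then their codes agree in the first $2l$ entries. By Lemma~\ref{lem:theta}(i), the two values of $P_j(y\mid h)$ differ by at most $2^{-9m}4^{-l}$. The factor $P_j^+\ge2^{-3m}$ is the same for both. So the two laws $Q_j$ are within $2^m2^{3m}2^{-9m}4^{-l}\le4^{-l-1}$ in total variation.

Couple optimally at every vertex. Along a fixed line of descent, let $d_j$ be the probability of a disagreement in generation $j$. Splitting according to the most recent earlier disagreement gives
\[
d_j\le\sum_{l\ge0}4^{-l-1}d_{j-l-1}\qquad(j>j_0).
\]
The bound $d_j\le2^{j_0-j}$ is trivial for $j\le j_0$, and it follows for $j>j_0$ by induction.
\end{proof}

For a stem $U$, let $\cZ_U$ be the $\sigma$-algebra generated by $\kappa$ and the $y_u$ with $u\in U$. We abbreviate $\cZ_{S_j}$ to $\cZ_j$.

\begin{lem}\label{lem:exists}
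There is a unique probability measure $\nu$ on $Z$ under which $\kappa$ has the law described above and the following holds. Whenever $U$ is a stem and $u\notin U$ is a vertex of generation $j$ with parent in $U$,
\begin{equation}\label{eq:markov}
\nu(y_u=y\mid\cZ_U)=P_j(y\mid h(u)).
\end{equation}
\end{lem}

\begin{proof}
Fix $\kappa$ and apply Lemma~\ref{lem:couple} with $b=0$. On the descendants of $o_{j_0}$, a process started earlier is a mixture of processes started at $j_0$. So the law of the bits on any finite set of vertices converges as $j_0\to-\infty$, uniformly in the starting choice. The limit is Borel in $\kappa$. It satisfies~\eqref{eq:markov} because $P_j$ is continuous in $h$. Any measure satisfying~\eqref{eq:markov} is also such a mixture for every $j_0$, and so equals this limit.
\end{proof}

A \emph{swap} exchanges two children of one vertex together with their descendants, keeping the later entries of each sequence. Swaps act on $Z$ by permuting the $y_u$ and fixing $\kappa$. Finitely many swaps generate a finite group, since its elements are determined by their action on a finite invariant set of vertices. The \emph{shift} moves both the vertices and the labels by one generation, and it conjugates swaps to swaps.

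Let $\Gamma$ be the group generated by the swaps and the shift. It is countable, and it has a locally finite normal subgroup with cyclic quotient. Hence it is amenable. It is transitive on vertices. It preserves~\eqref{eq:markov}, and so it preserves $\nu$.

For any $b\in[0,1]^\N$, let $\cF_b$ be the factor generated by $\kappa$ and all the bits that $b$ sees. Thus $\cF_0$ is generated by $\kappa$, and $\cF_1$ is the whole $\sigma$-algebra. A function is \emph{local} if it is bounded and depends only on $\kappa$ and finitely many $y_u$.

\begin{lem}\label{lem:tail}
Let $b\in L$. Conditionally on $\cF_b\vee\cZ_j$, the hidden bits outside $S_j$ are generated one vertex at a time by the kernels $Q$. Furthermore,
\[
\bigcap_{j\in\Z}(\cF_b\vee\cZ_j)=\cF_b .
\]
\end{lem}

\begin{proof}
Let $U\supset S_j$ be a stem. Given $\cZ_j$, the law of the bits on the finite set $U\setminus S_j$ is a product of kernels $P$. By~\eqref{eq:nosignal}, it is the product of the kernels $P^+$, which involves no hidden bit, times the product of the kernels $Q$. So the latter product is the law of the hidden bits given $\cZ_j$ and the visible bits of $U$. Letting $U$ increase to the whole tree proves the first claim.

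Let $f$ be local. By the first claim and Lemma~\ref{lem:couple}, setting all hidden bits on $S_j$ to $+1$ changes $\E(f\mid\cF_b\vee\cZ_j)$ by an amount that tends to $0$ uniformly as $j\to-\infty$. So the limit of this reverse martingale is $\cF_b$-measurable. Local functions are dense in $L^2(\nu)$, and the second claim follows.
\end{proof}

\begin{lem}\label{lem:rwm}
The action of $\Gamma$ on $(Z,\nu)$ is ergodic, and it is relatively weakly mixing over $\cF_b$ for every $b\in L$.
\end{lem}

\begin{proof}
Let $\tau_j$ swap $o_{j+1}$ with another child of $o_j$, and write $\E_b=\E(\cdot\mid\cF_b)$. Let $f$ and $g$ be local. For sufficiently negative $j$, the functions $f\circ\tau_j$ and $g$ depend on the subtrees of different children of $o_j$. By Lemma~\ref{lem:tail}, they are conditionally independent given $\cF_b\vee\cZ_j$. This $\sigma$-algebra is preserved by $\tau_j$, and it decreases to $\cF_b$. Therefore
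\[
\bigl\|\E_b(f\circ\tau_j\cdot g)-(\E_bf)\circ\tau_j\cdot\E_bg\bigr\|_2\to0\qquad(j\to-\infty).
\]
Applying this to products of local functions of the two coordinates, and using density, we get
\[
\langle H\circ(\tau_j\times\tau_j),H\rangle-\langle(\E_bH)\circ\tau_j,\E_bH\rangle\to0
\]
for all $H\in L^2(J_{\cF_b})$. Here $\E_b$ is the projection onto the common factor $\cF_b$. If $H$ is invariant, this gives $\|H\|=\|\E_bH\|$, so $H$ is $\cF_b$-measurable.

Taking $b=0$ and $H$ a function of the first coordinate, we see that an invariant function on $Z$ depends only on $\kappa$. It is then constant, since the labels are independent and identically distributed. So the action is ergodic. For general $b$, it follows that every invariant $H$ is constant.
\end{proof}

\section{The behavior of a factor}\label{sec:factor}

\subsection{Overview}
The following classification is the remaining step.

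\begin{thm}\label{thm:classify}
Every factor of the action of $\Gamma$ on $(Z,\nu)$ is either contained in $\cF_0$ or equal to $\cF_b$ for some $b\in L\setminus\{0\}$. For $a,b\in L$, we have $\cF_a\subset\cF_b$ if and only if $a\le b$.
\end{thm}

Fix a factor $\cG$. We first show that $\cG$ is generated by events that depend on a stem. If such an event depends on a leaf of the stem, its conditional probability reveals some bits of the ancestors, and ergodicity spreads this knowledge over the whole space. This identifies $b$. We then remove leaves one at a time to show that $\cG$ contains nothing more.

\subsection{Decoding a probability}

\begin{lem}\label{lem:average}
If $f\in L^2(\cG)$ and $U$ is a stem, then $\E(f\mid\cZ_U)\in L^2(\cG)$. Consequently, $\cG$ is generated by the $\sigma$-algebras $\cG\cap\cZ_U$.
\end{lem}

\begin{proof}
Let $U_n\supset U$ be stems increasing to the whole tree. The set $U_n\setminus U$ is finite, and every vertex has infinitely many children. So there is a product $\gamma_n$ of swaps that fixes $U$ pointwise and satisfies $\gamma_nU_n\cap U_n=U$. By~\eqref{eq:markov}, different subtrees attached to $U$ are conditionally independent given $\cZ_U$. Hence, for local $f$ and $g$ and large $n$,
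\[
\langle f\circ\gamma_n,g\rangle=\langle\E(f\mid\cZ_U),g\rangle .
\]
Thus $f\circ\gamma_n\to\E(f\mid\cZ_U)$ weakly for every $f\in L^2(\nu)$. The subspace $L^2(\cG)$ is invariant and weakly closed, which gives the first claim. The second follows from martingale convergence.
\end{proof}

Let $U$ be a stem and let $u\in U$ be a \emph{leaf}, meaning a vertex with no child in $U$. Let $j$ be its generation. Then $U'=U\setminus\{u\}$ is a stem. For $G\in\cG\cap\cZ_U$, expand in the bits of $u$:
\begin{equation}\label{eq:fourier}
\one_G=\sum_{R\subset\{1,\ldots,m_j\}}c_R\,y_u^R .
\end{equation}
The coefficients $c_R$ are $\cZ_{U'}$-measurable and take rational values. We set $c_R=0$ where $R\not\subset\{1,\ldots,m_j\}$.

\begin{lem}\label{lem:decode}
Every $c_R$ is $\cG$-measurable. For $R\ne\emptyset$, the code $\xi_j(R,h(u))$ agrees with a $\cG$-measurable function on the set $\{c_R\ne0\}$.
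\end{lem}

\begin{proof}
By Lemma~\ref{lem:average}, the function $F=\E(\one_G\mid\cZ_{U'})$ is $\cG$-measurable. By~\eqref{eq:kernel} and~\eqref{eq:markov}, with $m=m_j$, it is given by
\[
F=c_\emptyset+\sum_{R\ne\emptyset}c_R\sum_yq_m(y)y^R+2^{-9m}\sum_{R\ne\emptyset}c_R\,\theta\bigl(\xi_j(R,h(u))\bigr).
\]
The first two terms are rational, and different sets $R$ have different codes. By Lemma~\ref{lem:theta}(ii), the value of $F$ determines its rational part, the codes that occur with a nonzero coefficient, and their coefficients. Each such code determines $R$ and $m$. So $F$ determines every $c_R$ with $R\ne\emptyset$, the corresponding code when $c_R\ne0$, and then $c_\emptyset$.

On a standard Borel space, a Borel function that is constant on the fibres of a Borel function $F$ is a Borel function of $F$. This follows from the Lusin separation theorem~\cite[Theorem~14.7]{Kechris}, and it completes the proof.
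\end{proof}

Call $\cG$ \emph{active} if $\nu(c_R\ne0)>0$ for some $U$, $u$, $G$ and nonempty $R$ as above.

\begin{lem}\label{lem:spread}
If $\cG$ is active, there is $b\in L\setminus\{0\}$ such that $\cF_b\subset\cG$ and, for all $U$, $u$, $G$ and nonempty $R$ as above,
\begin{equation}\label{eq:below}
a_j(R)\le b\quad\text{almost everywhere on }\{c_R\ne0\}.
\end{equation}
\end{lem}

\begin{proof}
Say that a measurable function is \emph{known} on a set $H\in\cG$ if it agrees almost everywhere on $H$ with a $\cG$-measurable function. Such sets are closed under countable unions, so there is a largest one modulo null sets.

By Lemma~\ref{lem:decode}, $\kappa$ is known on a set of positive measure. The largest such set is $\Gamma$-invariant, so it has full measure. Thus $\cF_0\subset\cG$.

For $i\in\N$, $t\in[0,1]$ and a vertex $w$, let $B_w^{i,t}$ record $\kappa$ and all bits with type in $\{i\}\times(0,t)$ at $w$ and at its ancestors. Let $H_w$ be the largest set on which $B_w^{i,t}$ is known. If $w'$ is the parent of $w$, then $H_w\subset H_{w'}$. Also $\gamma H_w=H_{\gamma w}$ for $\gamma\in\Gamma$. Since $\Gamma$ is transitive on vertices, all the sets $H_w$ have the same measure. Since the tree is connected, they all coincide, and so they are invariant. By ergodicity, if one $B_w^{i,t}$ is known on a set of positive measure, then $B_w^{i,t}$ is $\cG$-measurable for every $w$.

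Let $b_i$ be the supremum of the $t$ for which this happens, and let $b=(b_i)\in[0,1]^\N$. Then $\cF_b\subset\cG$. If $w$ is the parent of $u$, Lemma~\ref{lem:decode} shows that $B_w^{i,t}$ is known on $\{c_R\ne0\}\cap\{a_j(R)_i>t\}$. So this set is null whenever $t>b_i$, which proves~\eqref{eq:below}. As $a_j(R)$ is never $0$ and $\cG$ is active, $b\ne0$.

It remains to show that $b\in L$. For $m\in\N$, let $E_m$ be the event that $m_0=m$ and $b$ sees every type in $\kappa_0$. Put $R=\{1,\ldots,m\}$. The event $G=E_m\cap\{y_{o_0}^R=1\}$ lies in $\cF_b\cap\cZ_0\subset\cG\cap\cZ_0$, and it has $c_R=1/2$ on $E_m$. By~\eqref{eq:below}, $a_0(R)\le b$ almost everywhere on $E_m$.

Given a large $n$ and $\varepsilon>0$, let $m$ be the number of $i\le n$ with $b_i>0$. With positive probability, $E_m$ holds and $\kappa_0$ contains, for each such $i$, a type $(i,t)$ with $b_i-\varepsilon<t<b_i$. Hence some $a\in L$ satisfies $b_i-\varepsilon\le a_i\le b_i$ for all $i\le n$. Since $L$ is closed, $b\in L$.
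\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
Let $b$ be given by Lemma~\ref{lem:spread} if $\cG$ is active, and let $b=0$ otherwise. For the first assertion it suffices to prove that $\cG\subset\cF_b$.

Consider~\eqref{eq:fourier}. Almost everywhere on $\{c_R\ne0\}$, every type $(i,t)$ indexed by $R$ satisfies $t\le a_j(R)_i\le b_i$. Almost surely $t\ne b_i$, so $b$ sees all these types. Together with the first part of Lemma~\ref{lem:decode}, this gives
\[
\cG\cap\cZ_U\subset(\cG\cap\cZ_{U\setminus\{u\}})\vee\cF_b .
\]
For every sufficiently negative $j$, we can pass from $U$ to $S_j$ by removing finitely many leaves. Hence $\cG\cap\cZ_U\subset\cF_b\vee\cZ_j$ for all $j$. Lemma~\ref{lem:tail} gives $\cG\cap\cZ_U\subset\cF_b$, and Lemma~\ref{lem:average} gives $\cG\subset\cF_b$.

Clearly $a\le b$ implies $\cF_a\subset\cF_b$. Suppose instead that $a_i>b_i$ for some $i$. With positive probability, $m_0=1$ and $v_{0,1}\in\{i\}\times(b_i,a_i)$. On this event the bit at $o_0$ is $\cF_a$-measurable. By Lemma~\ref{lem:tail}, each of its values has conditional probability at least $1/8$ given $\cF_b\vee\cZ_{-1}$. So $\cF_a\not\subset\cF_b$.
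\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Theorem~\ref{thm:transfer} to discard the factors contained in $\cF_0$. Let $j(n)$ be the least $j\ge0$ with $m_j=n$, which exists almost surely. Let $A_n$ be the event that the first bit at $o_{j(n)}$ equals $+1$. By~\eqref{eq:kernel}, the law of the bits at this vertex, given $\kappa$, is within $2^{-8n}$ of $q_n$ in total variation.

In particular $\nu(A_n\mid\cF_0)\in[1/4,3/4]$. So $\delta_n(\cF)\ge3/16$ for every $n$ and every factor $\cF\subset\cF_0$.

Now let $b\in L\setminus\{0\}$. It sees a random type with probability $\eta=\sum_i2^{-i}b_i>0$. So, outside a set of measure $(1-\eta)^n$, it sees some bit at $o_{j(n)}$. Outside a set of measure at most $2^{1-n}$, all the bits at this vertex are equal. Approximating the first bit by the first visible bit gives
\[
\delta_n(\cF_b)\le(1-\eta)^n+2^{1-n},
\]
which is summable.

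By Theorem~\ref{thm:classify}, the hypothesis of Theorem~\ref{thm:transfer} holds, and the admissible factors form an ordered set isomorphic to $L\setminus\{0\}$. We obtain a mixing system whose factors, other than the trivial one, are the $\widehat{\cF_b}$ with $b\in L\setminus\{0\}$. Sending $0$ to the trivial factor gives an order isomorphism, and hence a lattice isomorphism, from $L$ onto its lattice of factors. Relative weak mixing over $\widehat{\cF_b}$ follows from Lemma~\ref{lem:rwm}. Over the trivial factor it follows from mixing. \qed

\subsection{Two consequences}

\begin{proof}[Proof of Corollary~\ref{cor:chains}]
A one-point set is realized by the one-point system. Any other compact subset of $\mathbb R$ can be rescaled to have minimum $0$ and maximum $1$. Its diagonal copy in $[0,1]^\N$ is of the form in Lemma~\ref{lem:cube}, so the construction above applies.

Conversely, suppose that the factors of a system are totally ordered. Let $(f_i)$ be an orthonormal basis of $L^2$. The bounded function $\cF\mapsto\sum_i2^{-i}\|\E(f_i\mid\cF)\|_2^2$ is strictly increasing. Every sequence of factors has a monotone subsequence, so martingale convergence shows that the image of this function is compact.
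\end{proof}

Finally, we return to prime systems with large self-joinings.

\begin{cor}\label{cor:prime}
There is a mixing prime system with an ergodic self-joining that is neither the product nor a graph, and is relatively weakly mixing over the first coordinate. In particular, this joining is not a distal extension of the system.
\end{cor}

\begin{proof}
Apply the construction to the Boolean lattice with four elements, and let $\cA$ and $\cB$ be the two minimal nontrivial factors. The system defined by $\cA$ is mixing and prime. Let $\lambda$ be the restriction of $J_\cB$ to $\cA\otimes\cA$. It is ergodic because $J_\cB$ is.

The extensions $(X\times X,J_\cB)\to X$ and $X\to\cA$ are relatively weakly mixing. So is their composition, and hence so is the intermediate extension $\lambda\to\cA$; see~\cite[Chapter~9]{Glasner}.

The joining $J_\cA\circ J_\cB\circ J_\cA$ is carried by $\cR$, so $\lambda$ is not the product. If $\lambda$ were a graph, then $f\mapsto\E(\E(f\mid\cB)\mid\cA)$ would be an isometry of $L^2(\cA)$. This would force $\cA\subset\cB$, which is false. Finally, a nontrivial relatively weakly mixing extension is never distal.
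\end{proof}

\end{document}
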